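# Exact low-temperature asymptotics of the constrained free energy in the $d=2$ Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the imaginary part of the constrained-transfer-matrix free energy of the metastable two-dimensional Ising ferromagnet, which has so far been compared with droplet theory only numerically. At low temperatures, for strip widths and inverse fields up to exponentially large in $J/T$, we prove that it equals an explicit, width-independent $q$-series, with an exponentially small relative error. In weak fields the series yields the Wulff free energy of the critical droplet, the Goldstone prefactor exponent $b=1$, and the amplitude $M/2\pi$. It also shows that the lobe minima used in numerical work exceed the droplet formula at the adjacent level crossing by a factor $14.36\ldots\times\ln(T/H)$, and it shows how to remove this factor. For every fixed width we obtain the exact $T\to0$ asymptotics at all nonresonant fields $0<H<2J$.

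PACS Numbers: 64.60.My, 64.60.Qb, 05.50.+q

---

A supersaturated vapor, or a magnet in a reversed field, can survive for so long that it is natural to assign it a free energy [1]. In droplet theory this free energy is complex, and its imaginary part measures the nucleation rate [2]. In two dimensions the imaginary part is predicted to be $B|H|^b$ times the Boltzmann factor of a critical droplet. Goldstone modes on the droplet surface give $b=1$ [3], and the continuum theory gives $B=M/2\pi$, where $M$ is the spontaneous magnetization [4]. For the Ising model it has been proved that the low-temperature free energy is singular at $H=0$ [5], and that the Wulff droplet controls the exponential order of the Glauber lifetime [6]. Neither result supplies a computable complex free energy.

Rikvold's Constrained-Transfer-Matrix (CTM) method [7], which builds on earlier studies of nearly degenerate transfer-matrix eigenvalues [8], does supply one. Günther, Rikvold, and Novotny [9,10] applied it to the square-lattice Ising model. The imaginary part forms a sequence of lobes, and in Ref. [9] fits to the lobe minima gave the Wulff exponent to within 10% and $b=0.87\pm0.19$. Rutkevich [11] later derived the droplet formula, with $B=\pi M/18$, from an approximate two-fermion perturbation theory with a phenomenological level width, and he accounted for the period of the lobes. To our knowledge, the CTM free energy of this model has never been evaluated analytically. In this Letter we do so rigorously at low temperatures. We prove the two fitted laws, determine the amplitude and the lobe shape, and find a logarithmic correction.

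We take ${\cal H}=-J\sum_{\langle i,j\rangle}\sigma_i\sigma_j-H\sum_i\sigma_i$, with $J,H>0$, on a periodic strip of width $N$, and write
$$
L=2J/T,\qquad w=e^{-L},\qquad h=H/T,\qquad q=e^{-2h}.
$$
A layer is described by its set $X\subseteq\mathbb Z_N$ of up spins. Let $n(X)$ be the number of maximal arcs of $X$, with $n(\mathbb Z_N)=0$. Up to a constant factor, the transfer matrix is
$$
{\bf T}(X,Y)=D_X^{1/2}\,w^{|X\triangle Y|}\,D_Y^{1/2},\qquad D_X=w^{2n(X)}q^{-|X|}. \tag{1}
$$
It is positive definite.

The metastable eigenvector $\psi$, with eigenvalue $\lambda$, is the one whose magnetization is closest to $-1$. The CTM method replaces ${\bf T}/\lambda$ by ${\bf K}=g({\bf T}/\lambda)$, where $g(y)=\min(y,1/y)$. The constrained entropy contains the principal logarithm of the elements of $\bf K$, so Eqs. (1)–(3) of Ref. [9] give
$$
{\rm Im}F=\frac{\pi T}{N\|\psi\|^2}\sum_{X,Y}\psi(X)\psi(Y)\min\{{\bf K}(X,Y),0\}. \tag{2}
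$$
This is to be compared with the droplet formula
$$
{\cal I}(H)=\frac{MH}{2\pi}\exp\left(-\frac{\widehat\Sigma^2}{8TMH}\right). \tag{3}
$$
Here $M=(1-\sinh^{-4}L)^{1/8}$ and $\widehat\Sigma^2=4T^2|{\cal W}|$, where $|{\cal W}|$ is the area of the exact Wulff shape $\cosh u+\cosh v\le\cosh L\coth L$ [12].

The lobes are separated by avoided crossings near $H_\ell=2J/\ell$. We label a field by
$$
\nu=2J/H,\qquad \ell=\lceil\nu\rceil,\qquad \theta=\ell-\nu,\qquad x=q^{-\theta}.
$$
Then $w^2=q^\nu$. The shortest arcs with $D_X>1$ have length $\ell$ and $D_X=x$. We call them critical.

Our result involves the series
$$
p_n=\prod_{m=1}^n(1-q^m),\qquad \Phi(y)=\sum_{t\ge0}\frac{y^t}{p_t^2},\qquad \hat s=2\Phi(xq)-\Phi(xq^2).
$$
Series of this type are familiar from the enumeration of stacks and lattice vesicles, where each rounded corner contributes a factor $1/p_\infty$ [13].

Let $X=(i,j)$ denote the arc obtained from a critical arc $Z=(0,0)$ by removing $i$ sites on the left and $j$ on the right. We call $k=i+j$ its defect, and give the empty layer the labels $i=j=k=\infty$. On all labels with $k\ge1$ define
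$$
\mu(i,j)=\frac{x-1}{\hat s}\,\frac{q^k\,\Phi(xq^k)}{p_ip_j},\qquad \mu(\emptyset)=\frac1{p_\infty^2\hat s}. \tag{4}
$$
For $X=(i,j)$ and $Y=(i',j')$, put $i_0=\min(i,i')$, $j_0=\min(j,j')$, and
$$
r(X,Y)=(1-x^{-2})\,w^{2(i_0+j_0)}\sum_{s=-j_0}^{i_0}\frac1{p_{i-s}\,p_{j+s}\,p_{i'-s}\,p_{j'+s}}, \tag{5}
$$
with an extra factor $x/(x-1)$ if one label is $\emptyset$. Set $\rho=(1-1/r)_+$, $\rho(\emptyset,\emptyset)=0$, and
$$
\Theta=2\sum_X\mu(X)\rho(X,Z)-\sum_{X,Y}\mu(X)\mu(Y)\rho(X,Y). \tag{6}
$$
None of these quantities depends on $N$.

**Theorem 1.** *There is an absolute constant $c>0$ such that the following holds for all sufficiently small $T/J$. If*
$$
H\le cJ,\qquad \ell+2\le N\le w^{-c},\qquad |Hm-2Jn|\ge Tw^{3c}\quad(1\le m,n\le N), \tag{7}
$$
*then, uniformly,*
$$
{\rm Im}F=\pi T\coth(h\theta)\,w^{2\ell}\,\hat s^{\,2}\,\Theta\,\big[1+O(w^{1/2})\big],\qquad q/12\le\Theta\le2. \tag{8}
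$$

The last condition in (7) removes the immediate neighborhoods of level crossings. Since $1/h\le N$, it excludes in each lobe a set of $\theta$ of measure at most $6N^2w^{3c}\le6w^c$.

**Theorem 2.** *Let $T/J\to0$ and $h\to0$ subject to (7). Then, uniformly in $\theta$,*
$$
{\rm Im}F={\cal I}(H_\ell)\,\frac{2\,\Gamma(1-\theta)^2}{\theta}\,h^{-2\theta}\,\Theta\,[1+o(1)]. \tag{9}
$$
*If $\theta\ln L\to0$, this becomes*
$$
{\rm Im}F={\cal I}(H_\ell)\,\frac2\theta\,\big(1+h^{-2\theta}\big)\,[1+o(1)]. \tag{10}
$$
*If $\ln L/\ln(1/h)\to0$, the minimum over the fields of a lobe that satisfy (7) lies at $\theta=[\tau_*+o(1)]/[2\ln(1/h)]$ and equals*
$$
{\rm Im}F_{\min}=\big[4e^{\tau_*}+o(1)\big]\,\ln(T/H_\ell)\;{\cal I}(H_\ell). \tag{11}
$$
*Here $\tau_*=1.278\ldots$ solves $(\tau_*-1)e^{\tau_*}=1$, and $4e^{\tau_*}=14.36\ldots$.*

Thus the minima have the Wulff exponent and $b=1$, but their prefactor is $H\ln(T/H)$ rather than $H$. One may prefer to evaluate (3) at the position of the minimum, as in Ref. [9]. For $h=w^\kappa$ with $0<\kappa<c$, this only multiplies the constant in (11) by $e^{-\tau_*/\kappa}$ [see (25) below]. The logarithm can be avoided: by (10), $\theta\,{\rm Im}F/[2(1+h^{-2\theta})]$ is asymptotic to the droplet formula itself, including its amplitude.

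The next result covers stronger fields and both of the scaling regimes seen in Ref. [9].

**Theorem 3.** *Fix $N\ge3$ and $0<H<2J$, with $Hm\ne2Jn$ for $1\le m,n\le N$. As $T\to0$,*
$$
{\rm Im}F\sim\begin{cases}2\pi T\,e^{-[4J(\ell-1)+2H\ell]/T}, & H>2J/(N-1),\\[3pt] (2\pi T/N)\,e^{-(4J+2H)N/T}, & H<2J/(N-1).\end{cases} \tag{12}
$$

The first exponent can be compared with the zero-temperature nucleation barrier $8J\ell-2H(\ell^2-\ell+1)$ [14]. Both are $8J^2/H+O(J)$, but they differ by $2H[\ell(1-\theta)-1-\theta]$. At fixed field, therefore, ${\rm Im}F$ is in general not proportional to the nucleation rate as $T\to0$.

We turn to the proofs, beginning with the properties of the series. Comparison of coefficients gives
$$
(1-y)\Phi(y)=2\Phi(qy)-\Phi(q^2y)=1+\sum_{k\ge1}(k+1)\,yq^k\,\Phi(yq^k). \tag{13}
$$
Hence $\hat s\ge1$ is the continuation of $(1-y)\Phi(y)$ to $y=x$. Euler's identity $\sum_iz^i/p_i=\prod_{m\ge0}(1-zq^m)^{-1}$ [15] gives
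$$
\sum_{i,j\ge0}\frac{q^{k}\,\Phi(yq^k)}{p_ip_j}=\frac1{p_\infty^2(1-y)}.
$$
Continuing this to $y=x$ shows that $\mu$ is a probability distribution, so $\Theta\le2$.

The entire function $R(y)=\sum_nq^{n^2}y^n/p_n^2$ satisfies $R(y)=2R(qy)-(1-qy)R(q^2y)$. The first equality in (13) determines $\Phi$ from $\Phi(0)=1$, so
$$
\Phi(y)=R(y)\Big/\prod_{m\ge0}(1-yq^m). \tag{14}
$$
Equation (13) also gives $\sum_X\mu(X)/r(X,Z)=x/(x+1)$. The first term of (6) is therefore
$$
\frac2{x+1}+2\sum_X\mu(X)\big[1/r(X,Z)-1\big]_+ . \tag{15}
$$

For the proof of Theorem 1, set $\delta=w^{3c}$. We write $A\lesssim B$ for $|A|\le C\delta^{-C}B$ with an absolute constant $C$, and we let $\varepsilon$ denote any quantity $\lesssim w$. For small enough $c$, the finitely many $\varepsilon$ below are $O(w^{1/2})$. By (7), $|\ln D_X|\ge\delta$ for $X\neq\emptyset$, and $N$, $1/q$, $1/(1-q)$, $1/(x-1)$, and $1/(1-xq)$ are all $\lesssim1$.

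We first bound $\Theta$ from below. Suppose that $p_\infty^4\ge w$. Then $r\lesssim w$ whenever $i_0+j_0\ge1$, so only pairs of the form $\{(i,0),(0,j)\}$ enter the second term of (6). They have total weight at most $1/2$, and on them $\rho\le1-p_\infty^2$. The first term is at least $2q/(1+q)$, by (15).

- For $q\ge1/2$ this gives $\Theta\ge1/6$.
- For $q\le1/2$, the pentagonal-number bound $p_\infty\ge1-q-q^2$ gives $\Theta\ge 2q/(1+q)-q-q^2/2\ge q/12$.

Suppose instead that $p_\infty^4<w$, so that $h\to0$ as $T\to0$. By (14), $\Phi(xq^2)\le(1-xq)\Phi(xq)$. Each of the two labels with $k=1$ therefore has
$$
\mu(X)=\tfrac12\theta\,[1+O(h)],\qquad r(X,Z)=2\theta\,[1+O(h)],\qquad \rho(X,X)=0. \tag{16}
$$
With (15), this gives $\Theta\ge(1-2\theta)_++\theta^2/2-O(h)\ge1/8-O(h)$. In all cases $\Theta\ge q/12$.

The evaluation of (2) takes five steps. We use $\|\cdot\|$ for the Euclidean norm, and $\|\cdot\|_1$ for the $\ell^1$ norm and its induced operator norm.

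*(i)* We first isolate the metastable eigenvalue. Write ${\bf T}=D^{1/2}(1+{\bf B})D^{1/2}$, where $\bf B$ has zero diagonal and $\|{\bf B}\|_1=(1+w)^N-1$. By the min-max principle, the ordered eigenvalues of $\bf T$ are the ordered $D_X$ times factors $1+\varepsilon$. Exactly one of them, $\lambda=1+\varepsilon$, lies in $[1/z_0,z_0]$, where $z_0=e^{\delta/2}$.

Let $|Y|\le\ell$ and $d=|V\triangle Y|$. Then $D_Y\le x$, and $D_V\le xq^{-d}$ for $V\ne\mathbb Z_N$. For $V=\mathbb Z_N$ we have $D_V\le w^{-2}xq^{-d}$ and $d\ge2$. Hence
$$
\sum_{V\ne Y}{\bf T}(V,Y)\lesssim w\qquad(|Y|\le\ell). \tag{17}
$$
We shall use the expansion
$$
(z-{\bf T})^{-1}=\frac1{z-D}+\frac{D^{1/2}}{z-D}\,{\bf B}\sum_{n\ge0}\Big(\frac D{z-D}{\bf B}\Big)^n\frac{D^{1/2}}{z-D}. \tag{18}
$$
Restrict all matrices to nonempty sets and put $z=\lambda$. The diagonal factors are then $\lesssim1$, so the restricted resolvent $\bf G$ satisfies $\|{\bf G}-(\lambda-D)^{-1}\|_1\lesssim w$.

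We normalize $\psi(\emptyset)=1$. Then $\psi={\bf G}\,{\bf T}|\emptyset\rangle$ on nonempty sets, and (17) gives $\|\psi-|\emptyset\rangle\|_1\lesssim w$. This eigenvector has magnetization $-1+O(\varepsilon)$. By orthogonality, every other one has magnetization at least $-1+1/N$, so $\psi$ is the metastable state.

*(ii)* Next we compute the amplitude for leaving the subcritical family ${\cal S}=\{X:|X|<\ell\}$. Let $\varphi$ be the Perron vector of the restriction ${\bf T}_{\cal SS}$, with $\varphi(\emptyset)=1$ and extended by zero. Its eigenvalue obeys $1\le\lambda_*\le1+\varepsilon$, and $\|\varphi-|\emptyset\rangle\|_1\lesssim w$ as in (i). Write
$$
{\bf T}\varphi=\lambda_*\varphi+v,
$$
where $v\ge0$ is supported outside $\cal S$. By (17), $\|v\|_1\lesssim w$.

Define $s_X$ by $({\bf T}\varphi)(X)=D_X^{1/2}w^{|X|}s_X$. Then
$$
s_X=1+\lambda_*^{-1}\sum_{\emptyset\ne Y\in\cal S}w^{2|Y\setminus X|}D_Y\,s_Y. \tag{19}
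$$
Let $d_i=q^{\nu-i}$, the value of $D$ on an arc of length $i$. A set $X$ of size $j\le\ell$ contains at most $(j-i+1)_+$ arcs of length $i$, with equality if $X$ is an arc. There are at most $N^{2n}$ sets with $n$ arcs, and those of size $i$ have $D=w^{2n-2}d_i$. Therefore
$$
\sum_{|Y|=i}w^{2|Y\setminus X|}D_Y\le d_i\Big[(j-i+1)_++3N^4w^2\,w^{2(i-j-1)_+}\Big]. \tag{20}
$$

For an upper bound on $s_X$, put $u_j=\Phi(e^wd_j)$ for $j<\ell$. By (13),
$$
u_j\ge1+e^w\sum_{i=1}^j(j-i+1)d_iu_i,\qquad d_{j+1}u_{j+1}\lesssim d_ju_j .
$$
The second term in (20) thus contributes $\lesssim w^2\sum_{i=1}^jd_iu_i$, which is absorbed by $e^w-1$. So $u_{|X|}$ is a supersolution of (19) on ${\cal S}\setminus\{\emptyset\}$. If the maximum of $s_X/u_{|X|}$ were $m>1$, then (19) would give $s_X\le1+m(u_{|X|}-1)<mu_{|X|}$ for every $X$, a contradiction. Hence $s_X\le u_{|X|}$.

For a lower bound when $X$ is an arc, keep only its subarcs in (19). By (13), $\Phi(d_j/\lambda_*)$ satisfies the resulting recursion, apart from terms with $i\le0$. These sum to $\lesssim w^2$, because $d_0=w^2$ and $\Phi(y)\le2$ for $y\lesssim w$. Induction on $j$ gives $s_X\ge(1-\varepsilon)\Phi(d_j/\lambda_*)$.

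The two bounds agree to relative order $\varepsilon$. Indeed, $\ln\Phi(y)$ is convex in $\ln y$, and (13) gives $\Phi(z_0y)\lesssim\Phi(y)$ for $y\le e^{-\delta}$. Changing such a $y$ by a factor $1+\varepsilon$ therefore changes $\Phi(y)$ by a factor $1+\varepsilon$. For arcs in $\cal S$ we conclude that
$$
\varphi(X)=(1+\varepsilon)\,D_X^{1/2}\,w^{|X|}\,\Phi(D_X). \tag{21}
$$

Let $\cal C$ be the family of the $N$ critical arcs. Equations (13), (19), and (20) now give $s_Z=(1+\varepsilon)\hat s$ for $Z\in\cal C$. For arbitrary $Z$, the same counting gives $s_Z\le1+2N\sum_{i=1}^{\ell-1}d_iu_i\lesssim\hat s$. Furthermore,
$$
D_Z^{1/2}w^{|Z|}=x^{1/2}w^\ell\cdot w^{n(Z)-1}(wq^{-1/2})^{|Z|-\ell}.
$$
The last two factors sum to $\lesssim w$ over $Z\notin{\cal S}\cup{\cal C}$; for the full ring this uses $N\ge\ell+2$. Hence
$$
\|v-v_c1_{\cal C}\|_1\lesssim wv_c,\qquad v_c=x^{1/2}w^\ell\hat s. \tag{22}
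$$

*(iii)* We now determine $\psi$ to the same accuracy. We have
$$
(\lambda-{\bf T})(\psi-\varphi)=v-(\lambda-\lambda_*)\varphi .
$$
The scalar product with $\psi$ gives $\lambda-\lambda_*=\langle\psi,v\rangle/\langle\psi,\varphi\rangle\lesssim wv_c$. Since $\psi-\varphi$ vanishes at $\emptyset$, we may apply $\bf G$ and use (22):
$$
\|\psi-\psi^0\|_1\lesssim wv_c,\qquad \psi^0=\varphi-\psi_c1_{\cal C},\qquad \psi_c=\frac{v_c}{x-1}. \tag{23}
$$

*(iv)* The negative elements of $\bf K$ come from the eigenvalues above $\lambda$. Write ${\bf K}={\bf T}/\lambda-{\bf A}$, with ${\bf A}=f({\bf T})$ and $f(y)=(y/\lambda-\lambda/y)_+$.

Let ${\bf E}_t={\bf T}_{\cal SS}^{t-1}{\bf T}_{{\cal S}{\cal S}^c}$ be the weight of paths that first leave $\cal S$ at step $t$. For $\beta=1$ or $1/2$, insert ${\bf T}^{-1}{\bf T}$ repeatedly in ${\bf A}^\beta|X\rangle$. This gives, for $X\in\cal S$,
$$
{\bf A}^\beta|X\rangle=\sum_{t\ge1}\sum_{Z\notin\cal S}{\bf E}_t(X,Z)\,{\bf T}^{-t}{\bf A}^\beta|Z\rangle .
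$$
The series converges because $\|{\bf T}^{-t}{\bf A}^\beta\|\le2z_0^{1-t}$ for $t\ge1$, and $z_0>\lambda_*$. Moreover,
$$
\sum_X\varphi(X)\,{\bf E}_t(X,Z)=\lambda_*^{t-1}v(Z).
$$
For $Z\in\cal C$ we also have $\|{\bf A}|Z\rangle\|\le\|{\bf T}|Z\rangle\|/\lambda\lesssim1$. Taking $\beta=1$, we obtain
$$
\sum_X|\psi^0(X)|\;\|{\bf A}|X\rangle\|\lesssim v_c . \tag{24}
$$

For $\beta=1/2$, let $F_t(y)=y^{-t}f(y)^{1/2}$. On the spectrum of $\bf T$,
$$
F_t(y)-F_t(x)\lesssim(t+1)z_0^{-t}|y-x|.
$$
This follows by differentiation for $y\ge z_0$, and from $F_t(y)=0$ for $y\le\lambda$. For $Z\in\cal C$, (17) gives $\|({\bf T}-x)|Z\rangle\|\lesssim w$. With $a=x-1/x$, the spectral theorem therefore yields
$$
\big\|{\bf T}^{-t}{\bf A}^{1/2}|Z\rangle-x^{-t}a^{1/2}|Z\rangle\big\|\lesssim w(t+1)z_0^{-t}\qquad(t\ge0).
$$
By (22), the other $Z$ are negligible. Setting $\tilde\chi_Z(X)=\sum_{t\ge1}x^{-t}{\bf E}_t(X,Z)$, we find
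$$
\sum_{X\in\cal S}\varphi(X)\,\Big\|{\bf A}^{1/2}|X\rangle-a^{1/2}\sum_{Z\in\cal C}\tilde\chi_Z(X)|Z\rangle\Big\|\lesssim wv_c .
$$

We now replace $\tilde\chi_Z$ by an explicit function. Define
$$
\chi_Z(i,j)=\frac{w^kq^{k/2}}{p_ip_j}\quad(0\le k<\ell/2),\qquad \chi_Z(\emptyset)=\frac{x^{1/2}w^\ell}{(x-1)p_\infty^2},
$$
with $\chi_Z=0$ on all other sets. On $\cal S$ we have $x\tilde\chi_Z={\bf T}|Z\rangle+{\bf T}_{\cal SS}\tilde\chi_Z$, and all terms are nonnegative.

- For an arc $X$, keep only the arcs between $X$ and $Z$. The identity $\sum_{i'\le i}q^{i'}/p_{i'}=1/p_i$ and induction on $k$ give $\tilde\chi_Z(X)\ge\chi_Z(X)$.
- For $X=\emptyset$, keep $\emptyset$ and the subarcs with $k<\ell/2$. Since $q^{\ell/2}\le w$, this gives $\tilde\chi_Z(\emptyset)\ge(1-\varepsilon)\chi_Z(\emptyset)$.

By (21), $\varphi\chi_Z=(1+\varepsilon)\psi_c\,\mu$ on the part of $\cal S$ that supports $\chi_Z$. The omitted labels have $\mu$-mass at most
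$$
(x-1)\sum_{k\ge\ell/2}(k+1)q^k\Phi(xq^k)\lesssim w .
$$
Thus $\sum_{\cal S}\varphi\chi_Z=(1+\varepsilon)\psi_c$. On the other hand,
$$
\sum_{\cal S}\varphi\tilde\chi_Z=\frac{v(Z)}{x-\lambda_*}=(1+\varepsilon)\psi_c .
$$
The pointwise lower bound and the agreement of the two sums imply $\sum_{\cal S}\varphi\,|\tilde\chi_Z-\chi_Z|\lesssim wv_c$.

Since ${\bf A}(X,Y)$ is the scalar product of ${\bf A}^{1/2}|X\rangle$ and ${\bf A}^{1/2}|Y\rangle$, it follows that
$$
\sum_{X,Y}|\psi^0(X)\psi^0(Y)|\;|{\bf A}-{\bf A}^0|(X,Y)\lesssim wv_c^2,\qquad {\bf A}^0=a\sum_{Z\in\cal C}|\chi_Z\rangle\langle\chi_Z| .
$$

*(v)* Finally we assemble (2). Elementwise, $\min({\bf K},0)=-({\bf A}-{\bf T}/\lambda)_+$. Its modulus is at most $1$ and at most $|{\bf A}|$. By (23) and (24), replacing $\psi$ by $\psi^0$ changes the sum in (2) by $\lesssim wv_c^2$. Since $y\mapsto y_+$ is Lipschitz, replacing $\bf A$ by ${\bf A}^0$ and $\lambda$ by $1$ costs no more.

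Two arcs in the support of $\chi_Z$ overlap, and the critical arcs containing both are the translates indexed by $s$ in (5). Direct substitution gives ${\bf A}^0/{\bf T}=r$ on this support, also when one set is empty. Moreover, ${\bf A}^0<{\bf T}$ at $(Z,Z)$, and also at $(\emptyset,\emptyset)$ because $v_c\lesssim w$. The sum in (2) has thus become
$$
-a\sum_{Z\in\cal C}\sum_{X,Y}(\psi^0\chi_Z)(X)\,(\psi^0\chi_Z)(Y)\,\rho(X,Y)=Na\psi_c^2\,(\Theta+\varepsilon).
$$
Here $a\psi_c^2=\coth(h\theta)w^{2\ell}\hat s^2$, $\|\psi\|^2=1+\varepsilon$, and $1/\Theta\lesssim1$. This proves Theorem 1. ∎

To prove Theorem 2, we first expand the Wulff exponent. In the positive quadrant, $2\cosh u+2\cosh v$ differs from $e^u+e^v$ by at most $2$. That quadrant of $\cal W$ therefore lies between two regions $e^u+e^v\le e^{L'}$ with $L'=L+O(w)$. Their areas are
$$
\int_0^{\ln(e^{L'}-1)}\big[L'+\ln(1-e^{u-L'})\big]\,du=L^2-\frac{\pi^2}6+O(Lw).
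$$
Since $M=1-O(w^4)$,
$$
\frac{\widehat\Sigma^2}{8TMH}=\frac{|{\cal W}|}{2Mh}=2L\nu-\frac{\pi^2}{3h}+O(Nw). \tag{25}
$$
The modular transformation of Dedekind's eta function [15] gives
$$
p_\infty^{-4}=(h/\pi)^2\,e^{\pi^2/(3h)}\,[1+O(h)].
$$
Across one lobe $1/h$ varies by only $1/L$, so
$$
{\cal I}(H_\ell)=\frac{\pi T}{2h}\,\frac{w^{2\ell}}{p_\infty^4}\,[1+o(1)]. \tag{26}
$$
The four corner factors thus supply both the thermal correction to the Wulff energy and the Goldstone prefactor.

Next we expand $\hat s$. Euler's Durfee-square identity is $R(1)=1/p_\infty$ [15]. The functional equation for $R$ gives $R(q^{-1})=2R(1)$ and $R(q^{-2})=(3+1/q)R(1)$. Convexity of $\ln R(q^{-\theta})$ in $\theta$ then yields $R(x)=2^\theta[1+O(h)]/p_\infty$.

By the definition of the $q$-gamma function,
$$
\prod_{m\ge1}(1-xq^m)=\frac{p_\infty(1-q)^\theta}{\Gamma_q(1-\theta)}.
$$
As $q\to1$, $\Gamma_q/\Gamma\to1$ uniformly on $[1,2]$ [15], and hence on $(0,1]$ by the recurrence for $\Gamma_q$. Equation (14) now gives
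$$
\hat s=p_\infty^{-2}\,h^{-\theta}\,\Gamma(1-\theta)\,[1+o(1)]. \tag{27}
$$
Equations (8), (26), and (27) prove (9).

For (10) we must show that $\Theta=1+h^{2\theta}+o(1)$ when $\theta\ln L\to0$. By (27), $\mu(\emptyset)=h^\theta[1+o(1)]$.

The first term of (6) tends to $2$. Indeed, $r(\emptyset,Z)\to\infty$, and if $\theta\le h^{1/2}$ then $\mu(\emptyset)\to1$. If $\theta>h^{1/2}$, the labels with $k=1$ have mass $O(\theta)$ by (16), and those with $k\ge2$ have $1/r(X,Z)=O(h/\theta)\to0$.

For the second term we need the distribution of the defect. Expanding $\Phi$ in (4) and using Euler's identity gives, for $K\ge1$,
$$
\mu\{k\ge K\}=\mu(\emptyset)\Big[1+(x-1)\sum_{t\ge0}x^t\,{\rm Prob}(\kappa_t\ge K)\Big].
$$
Here $\kappa_t$ is a sum of independent geometric variables, two with each ratio $q^m$, $m>t$. Let $K\le1/h$, and define $t_K$ by $q^{t_K}=hK$.

- The number of nonzero summands in $\kappa_t$ has mean at least $q^{t+1}/h$ and variance at most its mean. Chebyshev's inequality gives ${\rm Prob}(\kappa_t\ge K)=1-o(1)$ for $t+1\le t_K-\theta^{-1/2}/h$.
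- For $t\ge t_K+1/h$, the mean of $\kappa_t$ is $O(q^t/h)$. Markov's inequality gives ${\rm Prob}(\kappa_t\ge K)=O(q^{t-t_K})$.

Since $x^{1/h}=e^{2\theta}$ and $(x-1)/(1-xq)=O(\theta)$, the bracket equals $x^{t_K}[1+o(1)]$. Therefore
$$
\mu\{k\ge K\}=K^{-\theta}[1+o(1)]\qquad\text{uniformly for }1\le K\le1/h. \tag{28}
$$

Now consider a pair with defects $k\le k'$ and $k<\infty$. Keep only $s=0$ in (5), and use $1-x^{-2}\ge w$ and $1-q^m\le2hm$. This gives
$$
\ln r\ge-3kL+\tfrac1{10}\min(k',1/h).
$$
Hence $\rho\ge1-w$ unless $k>1/(40Lh)$ or $k'<40Lk\le1/h$. By (28), these exceptional pairs have total mass $O(\theta\ln L)+o(1)$. The second term of (6) is thus $1-\mu(\emptyset)^2+o(1)$, which proves (10).

For (11), put $\tau=2\theta\ln(1/h)$. When $\tau$ is bounded, (10) applies and gives
$$
\frac{{\rm Im}F}{{\cal I}(H_\ell)}\sim4\ln(1/h)\,\frac{1+e^\tau}\tau .
$$
For every $\tau$, (9) and $\Theta\ge q/12$ bound this ratio from below by $4\ln(1/h)\,e^\tau/(13\tau)$, so large $\tau$ cannot compete. The function $(1+e^\tau)/\tau$ has its unique minimum $e^{\tau_*}$ at $\tau_*$. The values of $\tau$ excluded by (7) have measure $O(Lw^c)$, so this minimum is approached. This proves Theorem 2. ∎

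For Theorem 3 we keep the notation above when $H>2J/(N-1)$. In the other case we set $\ell=N$, ${\cal C}=\{\mathbb Z_N\}$, and $x=q^{-N}$. Every $D_X$ with $X\ne\emptyset$ tends to $0$ or $\infty$. Among sets with $|X|\le\ell$, only those in $\cal C$ have $D_X\to\infty$. As in step (i), $\lambda\to1$, $\psi\to|\emptyset\rangle$, and $\psi={\bf G}{\bf T}|\emptyset\rangle$ on nonempty sets. Evaluation on each eigenvector shows that
$$
{\bf K}=\frac1{2\pi i}\oint_{|z|=2}\Big(\frac z\lambda-\frac\lambda z\Big)(z-{\bf T})^{-1}\,dz .
$$

Equation (18) expresses ${\bf K}(X,Y)$, $X\ne Y$, as a sum over paths from $X$ to $Y$. Each spin flip carries a factor $w$, and each intermediate set $V$ carries a bounded factor $D_V/(z-D_V)$. Paths with the least number of flips stay among the subsets of $X\cup Y$, and all other paths are smaller by $O(w^2)$. With $m_X=\min(D_X,1/D_X)$, this expansion and its analogue for $\psi$ give
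$$
\psi(X){\bf K}(X,Y)\psi(Y)=O\big(m_Xm_Yw^{2|X\cup Y|}\big). \tag{29}
$$
For $Z\in\cal C$ the direct path from $\emptyset$ dominates, so $\psi(Z)\sim{\bf K}(\emptyset,Z)\sim-x^{-1/2}w^\ell$. Each of the $2|{\cal C}|$ ordered pairs formed by $\emptyset$ and a set in $\cal C$ therefore contributes $[1+o(1)]\,w^{2\ell}/x$ to the sum in (2). It remains to show that all other pairs contribute $o(w^{2\ell}/x)$.

- Diagonal elements of $\bf K$ are positive and do not contribute.
- Pairs with $|X\cup Y|>\ell$ occur only in the first case, where $w^2x\to0$. They are negligible by (29). So are the pairs consisting of a set in $\cal C$ and a nonempty proper subset of it.
- Suppose $|X\cup Y|\le\ell$ and $X\cup Y\notin\cal C$. For a shortest path, all poles lie inside the contour. The residue at infinity vanishes if the path has an intermediate set. Hence ${\bf K}(X,Y)={\bf T}(X,Y)[1/\lambda+O(w^2)]>0$.
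- Suppose $X\cup Y=Z\in\cal C$ with $X,Y\ne Z$. Replace each factor $x/(z-x)$ by $-1$, and in the first case also discard the longer paths. The error is $O({\bf T}(X,Y)/x)$. All poles now lie inside the contour, so only the paths $X\to Y$ and $X\to Z\to Y$ survive, and these cancel. The pair contributes $O(D_XD_Yw^{2\ell}/x)$, which is negligible because both sets are nonempty.

Thus ${\rm Im}F\sim2\pi T|{\cal C}|\,w^{2\ell}/(Nx)$, which is (12). ∎

In summary, we have obtained the imaginary part of the CTM free energy of the square-lattice Ising ferromagnet at low temperatures in explicit form, with controlled errors. Its independence of the strip width, its Wulff exponent, and its Goldstone exponent, previously known from numerical fits, follow from the transfer matrix alone. The lobe minima carry an additional logarithm, whereas Eq. (10) recovers the full droplet formula with the amplitude $M/2\pi$.

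These are low-temperature results. We have not optimized $c$, and we do not claim that the temperatures studied in Ref. [9] lie in the range of the error bounds. The limits $H\to0$ and $N\to\infty$ at fixed temperature remain open for the CTM free energy. Our proofs neither assume nor imply that the equilibrium free energy can be continued analytically around $H=0$.

---

[1] O. Penrose and J. L. Lebowitz, J. Stat. Phys. **3**, 211 (1971).

[2] J. S. Langer, Ann. Phys. (N.Y.) **41**, 108 (1967); **54**, 258 (1969).

[3] N. J. Günther, D. A. Nicole, and D. J. Wallace, J. Phys. A **13**, 1755 (1980).

[4] M. B. Voloshin, Sov. J. Nucl. Phys. **42**, 644 (1985).

[5] S. N. Isakov, Commun. Math. Phys. **95**, 427 (1984); S. Friedli and C.-E. Pfister, *ibid.* **245**, 69 (2004).

[6] R. H. Schonmann and S. B. Shlosman, Commun. Math. Phys. **194**, 389 (1998).

[7] P. A. Rikvold, Prog. Theor. Phys. Suppl. **99**, 95 (1989). For a review see P. A. Rikvold and B. M. Gorman, arXiv:cond-mat/9407027.

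[8] R. J. McCraw and L. S. Schulman, J. Stat. Phys. **18**, 293 (1978); V. Privman and L. S. Schulman, *ibid.* **29**, 205 (1982).

[9] C. C. A. Günther, P. A. Rikvold, and M. A. Novotny, Phys. Rev. Lett. **71**, 3898 (1993); arXiv:cond-mat/9308019.

[10] C. C. A. Günther, P. A. Rikvold, and M. A. Novotny, Physica A **212**, 194 (1994).

[11] S. B. Rutkevich, J. Stat. Phys. **104**, 589 (2001); arXiv:cond-mat/0008033.

[12] R. K. P. Zia and J. E. Avron, Phys. Rev. B **25**, 2042 (1982).

[13] T. Prellberg and A. L. Owczarek, Commun. Math. Phys. **201**, 493 (1999); M. Bousquet-Mélou and R. Brak, arXiv:0811.4415.

[14] E. J. Neves and R. H. Schonmann, Commun. Math. Phys. **137**, 209 (1991).

[15] G. E. Andrews, R. Askey, and R. Roy, *Special Functions* (Cambridge University Press, 1999), Chaps. 10 and 11.
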